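\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\oz}{\bar z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}{^{\rm T}}
\newcommand{\h}{\hfill$\triangle$\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\reg}{reg}
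\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\bf AVERAGING METRIC REGULARITY TO BOUND THE SMOOTHED COMPLEXITY OF\\
FIRST-ORDER METHODS FOR LINEAR AND SEMIDEFINITE PROGRAMMING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract.} We prove that the primal-dual hybrid gradient method, with or without restarts, has polynomial smoothed complexity for linear, second-order cone, and semidefinite programming. With probability $1-\delta$, a Gaussian perturbation of any such program either has no solution or is solved to accuracy $\e$ in a number of iterations polynomial in the dimension, the inverse noise level $1/\sigma$, $1/\delta$, and $\log(1/\e)$. The result comes from an estimate valid for all maximal monotone inclusions in $\R^d$. After a Gaussian perturbation of the right-hand side alone, the error bound constant on a ball of radius $R$ exceeds $t$ with probability $O(\sqrt d\,R/(\sigma t))$, and this order is optimal. The proof dominates the error bound constant by a maximal function of local regularity bounds.

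\medskip
\noindent{\bf Abbreviated title.} Smoothed error bounds for monotone inclusions
}

\section{Introduction and formulation of main results}

This paper concerns the speed of first-order methods on slightly perturbed convex problems. Our main goal is to decide whether the primal-dual hybrid gradient method (PDHG) of Chambolle and Pock \cite{CP}, which underlies current large-scale linear programming solvers, is polynomial in the smoothed sense of Spielman and Teng \cite{ST}. Such bounds are known for the simplex method \cite{ST} and for interior-point methods \cite{DST}.

Consider the conic program
\begin{equation}\label{conic}
\mbox{minimize }\ \la c,x\ra\ \mbox{ subject to }\ Ax=b,\ x\in K,
\end{equation}
where $A\in\R^{m\times n}$. The cone $K\subset\R^n$ is a product of nonnegative orthants, second-order cones, and positive semidefinite cones, with symmetric matrices identified isometrically with vectors. One step of PDHG with $\eta:=1/(2\|A\|)$ is
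\begin{equation}\label{pdhg}
x^+=\Pi_K\big(x-\eta(c-A\tp y)\big),\qquad y^+=y+\eta\big(b-A(2x^+-x)\big).
\end{equation}

Applegate, Hinder, Lu, and Lubin \cite{AHLL} proved that restarted PDHG converges linearly on linear programs. Their rate depends on a Hoffman constant, which can be exponential in the size of the input. Polynomial bounds are known for totally unimodular matrices \cite{Hin} and, for a different first-order method, in terms of the circuit imbalance \cite{CHTV}. The closest result to ours is due to Xiong \cite{Xio}, who obtained a polynomial bound with high probability in an average-case model of linear programs. For semidefinite programs, linear convergence results are local and assume regularity such as strict complementarity; see \cite{KJY} for the alternating direction method. This property is generic \cite{AHO}, but genericity gives no bound on the rate. Anagnostides and Sandholm \cite{AS} established polynomial smoothed bounds for gradient methods in matrix games, using the polyhedral structure of that problem. To our knowledge, the smoothed complexity of PDHG has remained open, even for linear programming.

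\medskip
We treat all these problems as inclusions
\begin{equation}\label{incl}
p\in T(z),
\end{equation}
where $T\colon\R^d\rightrightarrows\R^d$ is maximal monotone. The optimality system of \eqref{conic} corresponds to
\begin{equation}\label{kkt}
d=m+n,\qquad z=(x,y),\qquad T(x,y):=\big(N_K(x)-A\tp y\big)\times\{Ax\},\qquad p=(-c,b),
\end{equation}
where $N_K$ is the normal cone mapping. Let $\B_R$ be the closed ball of radius $R$ about the origin. We define the {\em condition measure} of \eqref{incl} on this ball by
\begin{equation}\label{kappa}
\kappa_R(p):=\inf\big\{\kappa\ge0\ \big|\ \|z-\oz\|\le\kappa\dist\big(p;T(z)\big)\ \mbox{ for all } z\in\B_R\cap\dom T,\ \oz\in\B_R\cap T^{-1}(p)\big\}.
\end{equation}
Its counterpart at a single scale $r>0$ is
\[
\omega_R(p,r):=\sup\big\{\|z-\oz\|\ \big|\ z,\oz\in\B_R,\ p\in T(\oz),\ \dist\big(p;T(z)\big)\le r\big\}.
\]
Both are zero when \eqref{incl} has no solution in $\B_R$.

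Our condition measure is an analogue of the one studied by Mordukhovich, Pe\~na, and Roshchina \cite{MPR}. They expressed the condition measure of the matrix game algorithm in \cite{GPS} as the supremum of the local metric regularity bounds of an associated mapping, and computed those bounds by differentiation. For \eqref{incl} the supremum of the local bounds is infinite already in linear programming, because the solution jumps as $p$ varies. We also pass from local bounds to the global measure, but take the supremum of their {\em averages} over Gaussian neighborhoods of $p$. Monotonicity shows that these averages still control \eqref{kappa}, and their distribution can be estimated.

\medskip
The first of our three results makes no assumption on the structure of $T$.

\begin{theorem}\label{th1}{\bf (distribution of the condition measure).}
There is an absolute constant $C_0$ with the following property. Let $T\colon\R^d\rightrightarrows\R^d$ be maximal monotone, and let $p\sim N(\bar p,\sigma^2I)$ with any $\bar p\in\R^d$ and $\sigma>0$. Then for all $R,t,r>0$ we have
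\begin{equation}\label{main}
\P\big(\kappa_R(p)>t\big)\le\frac{C_0\sqrt d\,R}{\sigma t}
\qquad\mbox{and}\qquad
\E\,\omega_R(p,r)\le\frac{C_0\sqrt d\,R\,r}{\sigma}.
\end{equation}
\end{theorem}

To state the second result, fix a symmetric matrix $H$ with $\frac L4I\preceq H\preceq LI$, where $L>0$. Put $\|z\|_H:=\la z,Hz\ra^{1/2}$ and
\begin{equation}\label{J}
J(z):=(H+T)^{-1}(Hz+p).
\end{equation}
The PDHG step \eqref{pdhg} has this form with $L=3\|A\|$; see Section~3.3. The {\em plain method} is $z^{k+1}=J(z^k)$ with $z^0=0$. The {\em restarted method} is the restarted Halpern scheme; cf.\ Lu and Yang \cite{LY}. It starts from $w_0=0$, and its $j$th epoch computes
\begin{equation}\label{halpern}
u_0=w_j,\qquad u_{k+1}=\frac1{k+2}\,w_j+\frac{k+1}{k+2}\,J(u_k).
\end{equation}
The epoch ends with $w_{j+1}:=u_k$ at the first $k$ such that $\|u_k-J(u_k)\|_H\le\frac12\|w_j-J(w_j)\|_H$. An {\em iteration} is one evaluation of $J$. Neither method uses $\sigma$, $R$, or $\kappa_R(p)$.

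\begin{theorem}\label{th2}{\bf (complexity under perturbation of the right-hand side).}
In the setting of Theorem~\ref{th1}, let $\mathcal E_R$ be the event that \eqref{incl} has a solution $\oz\in\B_R$, and let $\e\in(0,1)$.

{\bf (i)} Suppose that $\mathcal E_R$ occurs and $1+L\kappa_{4R}(p)\le\Gamma<\infty$. Then $\oz$ is the only solution, and the plain method satisfies
\[
\|z^k-\oz\|\le2\exp\big(-k/(4\Gamma^2)\big)\|\oz\|\quad\mbox{for all } k\ge0 .
\]
The restarted method finds $w_j$ with $\|w_j-\oz\|\le\e\|\oz\|$ within $5\Gamma\lceil\log_2(2\Gamma/\e)\rceil$ iterations. The assumed bound on $\kappa_{4R}(p)$ holds with $\Gamma=1+4C_0\sqrt d\,LR/(\sigma\delta)$ outside an event of probability at most $\delta$.

{\bf (ii)} Let $N_\e$ be the number of iterations the restarted method performs until it evaluates $J$ at a point $z$ with $\|z-J(z)\|_H\le\e\sqrt L\,R$. Such a point satisfies $\dist(p;T(J(z)))\le\e LR$, and
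\[
\E\big[N_\e\,{\bf 1}_{\mathcal E_R}\big]\le1+\Big(5+\frac{32\,C_0\sqrt d\,LR}{\sigma}\Big)\big\lceil\log_2(1/\e)\big\rceil .
\]
\end{theorem}

For \eqref{conic}, Theorem~\ref{th2} perturbs only $b$ and $c$. The matrix $A$ is arbitrary, keeps its sparsity, and enters only through its norm and the size of the solution. When $A$ is perturbed too, the dependence on the solution disappears.

\begin{theorem}\label{th3}{\bf (polynomial smoothed complexity of PDHG).}
Let $\|\bar A\|,\|\bar b\|,\|\bar c\|\le1$, and let $\sigma,\delta\in(0,1]$. Obtain $A,b,c$ by adding independent $N(0,\sigma^2)$ variables to all entries of $\bar A,\bar b,\bar c$. With $d=m+n$ and a suitable absolute constant $C$, put
\[
\beta:=1+\sigma\big(2\sqrt d+\sqrt{2\ln(12/\delta)}\big),\qquad
\rho:=\frac{\sigma\delta}{128\,d^{3/4}},\qquad
\Gamma:=\frac{C\beta^3d^2}{(\sigma\delta)^3}.
\]
Then with probability at least $1-\delta$ one of the following holds for the system \eqref{kkt}.

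{\bf (a)} There is no solution, and $\dist(p;T(z))>\rho$ for every $z$.

{\bf (b)} There is a unique solution $\oz$. For every $\e\in(0,1)$, a point $z$ with $\|z-\oz\|\le\e\|\oz\|$ is reached by restarted PDHG in $O(\Gamma\log(\Gamma/\e))$ iterations and by plain PDHG in $O(\Gamma^2\log(2/\e))$ iterations.

\noindent Moreover, $O(\Gamma\log\Gamma)$ iterations of restarted PDHG determine which alternative holds.
\end{theorem}

\begin{remark}\label{rem}{\bf (related estimates and scope).} {\rm
Mignot \cite{Mig} proved that maximal monotone mappings are differentiable almost everywhere in the interior of their domains. Together with Rockafellar's criterion \cite{Roc}, this gives eventual linear convergence of proximal iterations for almost every $p\in\rge T$, at an unspecified rate. Generic regularity of semialgebraic problems is studied in \cite{DIL}. Alberti and Ambrosio \cite{AA} obtained local sup-norm and bounded variation estimates for monotone mappings, and Carlier, Delalande, and M\'erigot \cite{CDM} integrated the diameters of subdifferentials over small balls. The contribution of Theorem~\ref{th1} is a bound at all scales at once with the optimal dependence on the dimension. The use of an ergodic theorem to avoid the losses of covering arguments follows Stein and Str\"omberg \cite{SS}.

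Both estimates in \eqref{main} and the bound in Theorem~\ref{th2}(ii) have the optimal order; see Section~4. We do not claim that the exponents in Theorem~\ref{th3} are optimal. That theorem is a bound with high probability and not in expectation, and in case (a) it does not provide an infeasibility certificate.}
\end{remark}

Section~2 collects the published results on which we rely. Section~3 proves the three theorems. Section~4 establishes sharpness and applies Theorem~\ref{th1} to variational inequalities and sequential games.

\section{Preliminaries from variational and Gaussian analysis}

Norms are Euclidean for vectors and spectral for matrices, and $\|\cdot\|_F$ is the Frobenius norm. The letter $g$ denotes a standard Gaussian vector, independent of all other data. Since $\gph T$ is closed, the sets $\{\kappa_R>t\}$ and $\{\omega_R(\cdot,r)>t\}$ are projections of $\sigma$-compact sets and hence are Borel. For \eqref{kkt} the same is true jointly in $(A,p)$.

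The first facts can be found in \cite[Chapter~II]{Bre} and \cite[Chapter~12]{RW}.

\begin{proposition}\label{mono}{\bf (maximal monotone mappings).}

{\bf (i)} A monotone mapping with nonempty domain in $\B_R$ has a maximal monotone extension with domain in $\B_R$.

{\bf (ii)} A maximal monotone mapping $T$ with bounded domain is surjective. The element of least norm in $T^{-1}(q)$ is the pointwise limit of the Yosida approximations of $T^{-1}$, and so is a Borel function of $q$.

{\bf (iii)} If $T$ is maximal monotone, then $\cl\rge T$ is convex and its interior lies in $\rge T$.
\end{proposition}

If $S=T^{-1}$ is single-valued and smooth, the local bound of metric regularity is the norm of a derivative \cite[Chapter~9]{RW}:
\begin{equation}\label{reg}
\reg T\big(S(q),q\big)=\|DS(q)\|.
\end{equation}

The next proposition combines the basic properties of resolvents \cite{Roc} with Lieder's bound for the Halpern iteration \cite{Lie}, both in the inner product defined by $H$.

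\begin{proposition}\label{prox}{\bf (proximal and Halpern iterations).}
The mapping \eqref{J} is single-valued and nonexpansive in $\|\cdot\|_H$, and its fixed points are the solutions of \eqref{incl}. For every $z$ we have
\begin{equation}\label{res}
p+H\big(z-J(z)\big)\in T\big(J(z)\big).
\end{equation}
For every solution $\oz$, every $z$, and the iterates \eqref{halpern} we have
\begin{gather}
\|J(z)-\oz\|_H^2+\|z-J(z)\|_H^2\le\|z-\oz\|_H^2,\label{firm}\\
\|u_k-J(u_k)\|_H\le\frac{2\|w_j-\oz\|_H}{k+1}.\label{lieder}
\end{gather}
\end{proposition}

We use Gaussian integration by parts, $\E\la V(g),g\ra=\E\dv V(g)$, for locally Lipschitz fields $V$ that grow at most polynomially together with their derivatives. We also need three inequalities. The first is Pisier's \cite{Pis}. The second follows from Ball's bound on the Gaussian perimeter of convex sets \cite{Bal}; see \cite{Ben}. For the third see \cite{DSz}.

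\begin{proposition}\label{gauss}{\bf (Gaussian inequalities).}

{\bf (i)} If $F$ is smooth and Lipschitz, then $\E|F(g)-\E F(g)|\le\sqrt{\pi/2}\;\E\|\nabla F(g)\|$.

{\bf (ii)} If $Q\subset\R^k$ is convex and $\xi\sim N(\bar\xi,s^2I)$, then $\P\big(\dist(\xi;\bd Q)\le\rho\big)\le8k^{1/4}\rho/s$.

{\bf (iii)} If $G$ is a standard Gaussian $m\times n$ matrix, then $\P\big(\|G\|>\sqrt m+\sqrt n+t\big)\le e^{-t^2/2}$.
\end{proposition}

Finally, for a bounded continuous $f\ge0$ define the Ornstein--Uhlenbeck semigroup and its maximal average by
\[
Q_\theta f(p):=\E f\big(e^{-\theta}p+\sqrt{1-e^{-2\theta}}\,g\big),\qquad
Mf(p):=\sup_{\Theta>0}\frac1\Theta\int_0^\Theta Q_\theta f(p)\,d\theta .
\]
This is a Markov semigroup that preserves the standard Gaussian measure. Hence the Hopf--Dunford--Schwartz theorem \cite[Sections~VIII.6--7]{DS} applies to it.

\begin{theorem}\label{hopf}{\bf (maximal ergodic inequality).}
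In every dimension and for all $t>0$ we have $\P\big(Mf(g)>t\big)\le2\,\E f(g)/t$.
\end{theorem}

\section{Proofs of main results}

We begin with two lemmas on smooth mappings. Call $S\colon\R^d\to\R^d$ {\em admissible} if it is monotone, takes values in $\B_R$, and is smooth with bounded derivatives of every order. The symmetric part of $DS$ is then positive semidefinite, so $\dv S\ge0$. We add this divergence to the local regularity bound \eqref{reg} and set
\[
f_S(q):=\|DS(q)\|+\dv S(q).
\]
The first lemma bounds $S$ at {\em every} point of a ball by an average of $f_S$. Its constant does not depend on $d$.

\begin{lemma}\label{osc}{\bf (oscillation via averaged regularity bounds).}
There is an absolute constant $C_1$ such that, for every admissible $S$, every $x\in\R^d$, and every $s>0$,
\[
\diam S(x+\B_s)\le2C_1\,s\;\E f_S(x+sg).
\]
\end{lemma}

\noindent{\bf Proof.} Put $a:=\E S(x+sg)$ and $w(g):=S(x+sg)-a$. Fix a point $x+sv$ with $\|v\|\le1$, and write $S(x+sv)-a=\lambda u$ with $\lambda\ge0$ and $\|u\|=1$. It suffices to show that $\lambda\le C_1s\,\E f_S(x+sg)$.

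Monotonicity gives $\la w(g)-\lambda u,\,g-v\ra\ge0$ for every $g$. With $\tau:=\la u,g\ra$, this implies
\[
\lambda(\tau-1)\le\la w(g),g\ra-\la w(g),v\ra .
\]
Multiply by $\chi(\tau):=\min\{1,\max\{\tau-1,0\}\}$ and take expectations. The number $c_0:=\E[\chi(\tau)(\tau-1)]$ is a positive absolute constant, because $\tau$ is a standard normal variable. Integration by parts yields
\[
\E\big[\chi(\tau)\la w,g\ra\big]=\E\big[\chi(\tau)\dv w\big]+\E\big[\chi'(\tau)\la w,u\ra\big].
\]
Since $0\le\chi\le1$, $|\chi'|\le1$, and $\dv w=s\,\dv S(x+sg)\ge0$, we obtain
\[
c_0\lambda\le s\,\E\dv S(x+sg)+\E|\la w,u\ra|+\E|\la w,v\ra| .
\]
The functions $\la w,u\ra$ and $\la w,v\ra$ have mean zero, and their gradients have norm at most $s\|DS(x+sg)\|$. By Proposition~\ref{gauss}(i), the last two terms add up to at most $3s\,\E\|DS(x+sg)\|$. Thus we may take $C_1:=3/c_0$. \h

The second lemma bounds the mean of $f_S$. Integration by parts handles the divergence directly. The skew-symmetric part of $DS$, which is present in every saddle point problem, needs a second moment identity.

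\begin{lemma}\label{mean}{\bf (mean of local regularity bounds).}
If $S$ is admissible and $p\sim N(\bar p,\sigma^2I)$, then $\E f_S(p)\le5\sqrt d\,R/\sigma$.
\end{lemma}

\noindent{\bf Proof.} Replacing $S$ by $S(\bar p+\sigma\,\cdot)$, we may assume that $p=g$. Write $DS=P+W$ with $P\succeq0$ symmetric and $W$ skew-symmetric, and put $D:=\dv S=\tr P$. Then $\|P\|\le\|P\|_F\le D$, and so $f_S\le2D+\|W\|_F$. Integration by parts, applied to $S$ and to $\|g\|S$, gives
\begin{equation}\label{first}
\E D=\E\la S,g\ra\le\sqrt d\,R,\qquad
\E\big[\|g\|D\big]=\E\Big[\Big(\|g\|-\frac1{\|g\|}\Big)\la S,g\ra\Big]\le(d+1)R .
\end{equation}

We next recall the standard isometry for the Gaussian divergence $\delta V:=\la V,g\ra-\dv V$. This operator satisfies $\E[F\,\delta V]=\E\la V,\nabla F\ra$ and $\partial_j(\delta S)=S_j+\delta(\partial_jS)$. Therefore
\[
\E(\delta S)^2=\E\|S\|^2+\sum_j\E\big[S_j\,\delta(\partial_jS)\big]
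=\E\|S\|^2+\sum_{i,j}\E\big[\partial_iS_j\,\partial_jS_i\big].
\]
The last sum is $\E\tr\big((DS)^2\big)=\E\|P\|_F^2-\E\|W\|_F^2$. Consequently,
\begin{align*}
\E\|W\|_F^2&\le R^2+\E\big[D^2-(\la S,g\ra-D)^2\big]&&(\mbox{as } \|P\|_F\le D)\\
&\le R^2+2\,\E\big[D\la S,g\ra\big]\\
&\le R^2+2R\,\E\big[\|g\|D\big]&&(\mbox{as } D\ge0)\\
&\le(2d+3)R^2&&(\mbox{by \eqref{first}}).
\end{align*}
Hence $\E f_S\le\big(2\sqrt d+\sqrt{2d+3}\big)R\le5\sqrt d\,R$. \h

\subsection{Proof of Theorem~\ref{th1}}

Replacing $T$ by $(T-\bar p)/\sigma$ and $r$ by $r/\sigma$, we may assume that $\bar p=0$ and $\sigma=1$. For an admissible $S$ put
\[
\kappa^S(p):=\sup_{q\ne p}\frac{\|S(q)-S(p)\|}{\|q-p\|}.
\]
The proof has three steps.

\medskip
\noindent{\bf Step 1: condition measure via a maximal function.} {\em For every admissible $S$ and every $p\in\R^d$,}
\begin{equation}\label{point}
\kappa^S(p)\le16\,C_1\,Mf_S(p)+12R\,(1+\|p\|).
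\end{equation}

\noindent{\bf Proof.} Fix $q\ne p$ and let $\ell:=\|q-p\|$. If $\ell>1/(6(1+\|p\|))$, then $\|S(q)-S(p)\|/\ell\le12R(1+\|p\|)$, since $S$ takes values in $\B_R$.

Otherwise take any $\theta\in[4\ell^2,8\ell^2]$ and put $s:=\sqrt{1-e^{-2\theta}}$. We have $\sqrt\theta\le3\ell\le1/(2(1+\|p\|))$. Thus $\theta\le1/4$, which gives $\sqrt\theta\le s\le\sqrt{2\theta}\le4\ell$. Moreover,
\[
\ell+\|p-e^{-\theta}p\|\le\ell+\theta\|p\|\le\tfrac12\sqrt\theta+\tfrac12\sqrt\theta\le s .
\]
So both $p$ and $q$ lie in $e^{-\theta}p+\B_s$, and Lemma~\ref{osc} yields
\[
\|S(q)-S(p)\|\le8C_1\ell\;Q_\theta f_S(p).
\]
The average of $Q_\theta f_S(p)$ over $[4\ell^2,8\ell^2]$ is at most $2Mf_S(p)$. This proves \eqref{point}. \h

\noindent{\bf Step 2: estimates for smooth mappings.} {\em Let $C_0:=320\,C_1+48$. For every admissible $S$,}
\begin{equation}\label{smooth}
\P\big(\kappa^S(p)>t\big)\le\frac{C_0\sqrt d\,R}{t},\qquad
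\E\diam S(p+\B_{2r})\le C_0\sqrt d\,R\,r .
\end{equation}

\noindent{\bf Proof.} By Theorem~\ref{hopf} and Lemma~\ref{mean}, the first term in \eqref{point} exceeds $t/2$ with probability at most $320\,C_1\sqrt d\,R/t$. By Markov's inequality, the second term exceeds $t/2$ with probability at most $48\sqrt d\,R/t$. This gives the first estimate.

For the second, note that $p+2rg\sim N(0,(1+4r^2)I)$. Lemmas~\ref{osc} and~\ref{mean} give
\[
\E\diam S(p+\B_{2r})\le4C_1r\;\E f_S(p+2rg)\le20\,C_1\sqrt d\,R\,r .
\]
\h

\noindent{\bf Step 3: passage to set-valued mappings.} {\em The estimates \eqref{smooth} imply \eqref{main}.}

\medskip
\noindent{\bf Proof.} We may assume that $\dom T$ meets $\B_R$. By Proposition~\ref{mono}(i), the restriction of $T$ to $\B_R$ has a maximal monotone extension with domain in $\B_R$. By Proposition~\ref{mono}(ii), the inverse of this extension has a Borel selection $S_0\colon\R^d\to\B_R$. This selection is monotone and satisfies
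\begin{equation}\label{rel}
\la S_0(q')-z,\,q'-q\ra\ge0\quad\mbox{for all } q'\in\R^d,\ z\in\B_R,\ q\in T(z).
\end{equation}
For $\alpha>0$ the mapping $S_\alpha(q):=\E S_0(q+\alpha^2g)$ is admissible.

Take $z,\oz\in\B_R$ with $q\in T(z)$ and $p\in T(\oz)$, and choose a unit vector $u$ with $\la z-\oz,u\ra=\|z-\oz\|$. Apply \eqref{rel} with $q'=q+\alpha u+\alpha^2g$, divide by $\alpha$, and average over $g$. The result is
\[
\la S_\alpha(q+\alpha u)-z,\,u\ra\ge-2R\sqrt d\,\alpha .
\]
In the same way $\la S_\alpha(p-\alpha u)-\oz,\,-u\ra\ge-2R\sqrt d\,\alpha$. Adding the two inequalities, we get
\begin{equation}\label{transfer}
\|z-\oz\|\le\big\|S_\alpha(q+\alpha u)-S_\alpha(p-\alpha u)\big\|+4R\sqrt d\,\alpha .
\end{equation}
The first term on the right is at most $\kappa^{S_\alpha}(p)\big(\|q-p\|+2\alpha\big)$. If $\|q-p\|\le r$ and $\alpha\le r$, it is also at most $\diam S_\alpha(p+\B_{2r})$. Letting $\alpha=1/j\to0$ in \eqref{transfer}, we conclude that for every $p$
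\[
\kappa_R(p)\le\liminf_{j\to\infty}\kappa^{S_{1/j}}(p),\qquad
\omega_R(p,r)\le\liminf_{j\to\infty}\diam S_{1/j}(p+\B_{2r}).
\]
Fatou's lemma now turns \eqref{smooth} into \eqref{main}. \h

\subsection{Proof of Theorem~\ref{th2}}

Suppose that $\mathcal E_R$ occurs. The deduction of linear rates from an error bound follows the usual lines \cite{Roc,GPS,AHLL,LY}.

By \eqref{firm} and convexity, all points generated by either method, together with their images under $J$, lie in the set $\{z\mid\|z-\oz\|_H\le\|\oz\|_H\}$. Since $\frac12\sqrt L\,\|z\|\le\|z\|_H\le\sqrt L\,\|z\|$, this set is contained in $\B_{4R}$. Inclusion \eqref{res} gives
\[
\dist\big(p;T(J(z))\big)\le\|H(z-J(z))\|\le\sqrt L\,\|z-J(z)\|_H .
\]
Hence every generated point $z$ satisfies
\begin{align}
\|J(z)-\oz\|_H&\le L\,\kappa_{4R}(p)\,\|z-J(z)\|_H,\label{eb1}\\
\|J(z)-\oz\|_H&\le\sqrt L\;\omega_{4R}\big(p,\sqrt L\,\|z-J(z)\|_H\big).\label{eb2}
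\end{align}
Put $\gamma_j:=\|w_j-J(w_j)\|_H$. By \eqref{firm} and the restart rule, $\gamma_j\le2^{-j}\|\oz\|_H$. If $\gamma_j=0$, then $w_j$ is a solution. Otherwise \eqref{lieder} shows that the number of iterations in epoch $j$ is at most
\begin{equation}\label{epoch}
1+\frac{4\|w_j-\oz\|_H}{\gamma_j}\le5+\frac{4\|J(w_j)-\oz\|_H}{\gamma_j}.
\end{equation}

To prove (i), observe that finiteness of $\kappa_{4R}(p)$ makes $\oz$ the only solution in $\B_{4R}$. The solution set is convex, so $\oz$ is the only solution. For the plain method, \eqref{firm} and \eqref{eb1} yield
\[
(1+\Gamma^{-2})\,\|z^{k+1}-\oz\|_H^2\le\|z^k-\oz\|_H^2 .
\]
The stated rate follows from $1+\Gamma^{-2}\ge\exp(1/(2\Gamma^2))$ and the comparison of the two norms. For the restarted method, \eqref{eb1} gives $\|w_j-\oz\|_H\le\Gamma\gamma_j$. Therefore $\|w_j-\oz\|\le2^{1-j}\Gamma\|\oz\|$, and by \eqref{epoch} each epoch has at most $5\Gamma$ iterations. The last assertion of (i) is the first estimate in \eqref{main}.

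To prove (ii), consider the intervals
\[
I_i:=\big(2^{-i-1}\sqrt L\,R,\ 2^{-i}\sqrt L\,R\,\big],\qquad 0\le i<\lceil\log_2(1/\e)\rceil .
\]
Every $\gamma_j>\e\sqrt L\,R$ belongs to one of them. Since $\gamma_{j+1}\le\gamma_j/2$, each interval contains $\gamma_j$ for at most one $j$. Thus \eqref{eb2} and \eqref{epoch} imply that
\[
N_\e\,{\bf 1}_{\mathcal E_R}\le1+\sum_i\Big(5+\frac{2^{i+3}}R\,\omega_{4R}\big(p,2^{-i}LR\big)\Big).
\]
By the second estimate in \eqref{main}, each summand has expectation at most $5+32\,C_0\sqrt d\,LR/\sigma$. \h

\subsection{Proof of Theorem~\ref{th3}}

The mapping $T$ in \eqref{kkt} is maximal monotone, being the sum of a normal cone mapping and a skew-symmetric linear mapping. As observed by He and Yuan \cite{HY}, the step \eqref{pdhg} is a proximal step. Indeed, it is equivalent to
\[
p+H(z-z^+)\in T(z^+)\quad\mbox{with}\quad
H:=\begin{bmatrix}\eta^{-1}I&A\tp\\ A&\eta^{-1}I\end{bmatrix}.
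\]
The eigenvalues of $H$ lie between $\|A\|$ and $3\|A\|$, so Theorem~\ref{th2} applies with $L=3\|A\|$. It remains to bound the norm of the solution. We do this through distances to ill-posedness and Ball's inequality, in the spirit of Renegar \cite{Ren} and of Dunagan, Spielman, and Teng \cite{DST}.

There is a vector $e$ with $\|e\|\le\sqrt n$ and $\la e,x\ra\ge\|x\|$ for all $x\in K$. To construct it, take the all-ones vector on each orthant, $\sqrt2$ times the unit axis vector on each second-order cone, and the identity matrix on each semidefinite cone. Define
\[
\Delta:=\{x\in K\mid\la e,x\ra=1\},\qquad \widetilde A:=\begin{bmatrix}A\\ c\tp\end{bmatrix}.
\]
The set $\Delta$ is compact, convex, and contained in $\B_1$. Consider the conditions
\begin{gather}
\|A\|,\ \|b\|,\ \|c\|\le\beta,\label{norms}\\
\dist\big(0;\bd A\Delta\big),\quad\dist\big(0;\bd\widetilde A\Delta\big),\quad
\dist\big(b;\bd AK\big),\quad\dist\big(p;\bd\cl\rge T\big)\ >\ \rho .\label{far}
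\end{gather}

\begin{claim}\label{size}{\bf (size of solutions).}
Conditions \eqref{norms} and \eqref{far} hold with probability at least $1-\delta/2$. When they hold, every solution $(x,y)$ of \eqref{kkt} has norm at most $R:=4\beta^2/\rho^2$.
\end{claim}

\noindent{\bf Proof.} By Proposition~\ref{gauss}(iii), condition \eqref{norms} fails with probability at most $\delta/4$.

The vector $\xi:=\widetilde Ae/\|e\|^2$ is Gaussian with covariance $\sigma^2\|e\|^{-2}I$, and it is independent of $\widetilde A_0:=\widetilde A-\xi e\tp$. Moreover, $\widetilde A\Delta=\widetilde A_0\Delta+\xi$. Conditioning on $\widetilde A_0$ and using Proposition~\ref{gauss}(ii), we see that the second distance in \eqref{far} is at most $\rho$ with probability at most $8d^{3/4}\rho/\sigma$. The same argument applies to the first distance. For the third and fourth distances, condition on $A$. The sets $AK$ and $\cl\rge T$ are then fixed and convex, and Proposition~\ref{gauss}(ii) gives the same bound. Hence \eqref{far} fails with probability at most $32d^{3/4}\rho/\sigma=\delta/4$.

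Now assume \eqref{norms} and \eqref{far}, and note that $\rho\le1\le\beta$. A solution $(x,y)$ satisfies
\begin{equation}\label{opt}
x\in K,\qquad Ax=b,\qquad\la c,x\ra=\la b,y\ra,\qquad\la c,x'\ra\ge\la y,Ax'\ra\ \mbox{ for all } x'\in K .
\end{equation}
Choose a unit vector $v$ with $\la y,v\ra=\|y\|$. We distinguish two cases.

Suppose first that $0\in A\Delta$. By \eqref{far} we have $\rho v=Ax'$ for some $x'\in\Delta$, and then \eqref{opt} gives $\|y\|\le\beta/\rho$. Thus $|\la c,x\ra|\le\beta^2/\rho$. If $x\ne0$, then by \eqref{opt} the point $\widetilde Ax/\la e,x\ra$ minimizes the nonzero linear functional $(-y,1)$ over $\widetilde A\Delta$. It is therefore a boundary point of this set, and its norm exceeds $\rho$. Hence
\[
\|x\|\le\la e,x\ra\le\frac{\|b\|+|\la c,x\ra|}\rho\le\frac{2\beta^2}{\rho^2}.
\]

Suppose next that $0\notin A\Delta$. By \eqref{far} we have $\|Ax'\|\ge\rho\la e,x'\ra\ge\rho\|x'\|$ for all $x'\in K$. In particular, $\|x\|\le\beta/\rho$. Since $b\in AK$, condition \eqref{far} also provides $x'\in K$ with $Ax'=b+\rho v$, and this point satisfies $\|x'\|\le2\beta/\rho$. By \eqref{opt},
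\[
\rho\|y\|=\la y,Ax'\ra-\la y,b\ra\le\la c,x'-x\ra\le\frac{3\beta^2}\rho .
\]
In both cases $\|(x,y)\|\le4\beta^2/\rho^2$. \h

We can now finish the proof of the theorem. The radius $R$ in Claim~\ref{size} is deterministic. Given $A$, the mapping $T$ is fixed and $p$ is Gaussian with covariance $\sigma^2I$. Theorem~\ref{th1} therefore shows that
\begin{equation}\label{last}
\kappa_{4R}(p)\le\frac{8C_0\sqrt d\,R}{\sigma\delta}
\end{equation}
with probability at least $1-\delta/2$. Thus \eqref{norms}, \eqref{far}, and \eqref{last} hold together with probability at least $1-\delta$. Assume that they do.

If \eqref{kkt} has no solution, then $p$ is not an interior point of $\cl\rge T$, by Proposition~\ref{mono}(iii). The last inequality in \eqref{far} gives $\dist(p;\rge T)>\rho$, which is alternative (a).

If there is a solution, it lies in $\B_R$. Since $L\le3\beta$ and $R=2^{16}\beta^2d^{3/2}/(\sigma\delta)^2$, estimate \eqref{last} gives $1+L\kappa_{4R}(p)\le\Gamma$ for a suitable absolute constant $C$. Alternative (b) then follows from Theorem~\ref{th2}(i).

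Finally, in case (a) inclusion \eqref{res} shows that $\|H(z-J(z))\|>\rho$ for every $z$. In case (b) we have $\|H(w_j-J(w_j))\|\le2^{-j}LR$, and this is at most $\rho$ after $O(\log\Gamma)$ epochs of at most $5\Gamma$ iterations each. Monitoring this residual for $O(\Gamma\log\Gamma)$ iterations separates the two cases. \h

\section{Sharpness and further applications}

We first show that the dependence on $d$, $R$, and $\sigma$ in Theorem~\ref{th1} cannot be improved, even for linear programs over a cube. The same example shows that Theorem~\ref{th2}(ii) has the right order as $\e\downarrow0$.

\begin{proposition}\label{sharp}{\bf (matching lower bounds).}
Let $T=N_Q$ with $Q:=[-a,a]^d$ and $a:=R/\sqrt d$. Let $H=I$, $L=1$, and $p\sim N(0,\sigma^2I)$. Then for all $t>0$, $0<r\le\sigma/(2d)$, and $0<\e<\min\{1,\sigma/(2dR)\}$ we have
\[
\P\big(\kappa_R(p)>t\big)\ge\min\Big\{\frac16,\frac{2\sqrt d\,R}{3\sigma t}\Big\},\qquad
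\E\,\omega_R(p,r)\ge\frac{2\sqrt d\,R\,r}{3\sigma},\qquad
\E N_\e\ge\frac{\sqrt d\,R}{3\sigma}\ln\frac\sigma{2d\,\e R}.
\]
\end{proposition}

\noindent{\bf Proof.} Let $\mu:=\min_j|p_j|=|p_i|$, and let $\phi$ be the standard normal density. On $[0,\sigma/(2d)]$ the density of $\mu$ satisfies
\begin{equation}\label{dens}
\frac{2d}\sigma\,\phi(s/\sigma)\;\P\big(|p_1|>s\big)^{d-1}\ge\frac d\sigma\cdot0.7\cdot\Big(1-\frac{0.4}d\Big)^{d-1}\ge\frac d{3\sigma}.
\end{equation}
Almost surely the solution is the vertex $\oz=a\,{\rm sign}(p)\in\B_R$. Let $z$ be the vertex obtained by reversing the sign of $\oz_i$. Setting the $i$th coordinate of $p$ to zero produces an element of $N_Q(z)$, so $\dist(p;T(z))\le\mu$. Hence $\kappa_R(p)\ge2a/\mu$, and $\omega_R(p,r)\ge2a$ whenever $\mu\le r$. Together with \eqref{dens}, this proves the first two bounds.

In this example $J(z)=\Pi_Q(z+p)$. By induction, the $k$th evaluation of $J$ takes place at a point with $|z_i|\le(k-1)\mu$. If $k\mu\le a$, then $\|z-J(z)\|\ge\mu$ at this point. Thus $N_\e\ge a/\mu$ whenever $\mu>\e R$. Integrating against \eqref{dens} over $(\e R,\sigma/(2d)]$ gives the third bound. \h

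Theorem~\ref{th1} also applies to methods that are not proximal. We illustrate this with the extragradient method, whose linear convergence under an error bound goes back to Tseng \cite{Tse}.

\begin{corollary}\label{eg}{\bf (monotone variational inequalities).}
Let $Z\subset\B_R$ be nonempty, closed, and convex. Let $F\colon Z\to\R^d$ be monotone and $L$-Lipschitz, and let $p\sim N(\bar p,\sigma^2I)$. With probability at least $1-\delta$, the inclusion $p\in F(z)+N_Z(z)$ has a unique solution $\oz$, and for every $z\in Z$ the step
\[
\tilde z=\Pi_Z\Big(z-\frac{F(z)-p}{2L}\Big),\qquad z^+=\Pi_Z\Big(z-\frac{F(\tilde z)-p}{2L}\Big)
\]
satisfies
\[
\|z^+-\oz\|^2\le\Big(1-\frac3{4\Gamma^2}\Big)\|z-\oz\|^2\quad\mbox{with}\quad\Gamma:=1+\frac{3C_0\sqrt d\,LR}{\sigma\delta}.
\]
\end{corollary}

\noindent{\bf Proof.} The mapping $T:=F+N_Z$ is maximal monotone \cite[Chapter~12]{RW} with bounded domain, so a solution $\oz$ exists. By Theorem~\ref{th1} we have $1+3L\kappa_R(p)\le\Gamma$ with probability at least $1-\delta$, and then the solution is unique. The definition of $\tilde z$ gives
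\[
p+2L(z-\tilde z)+F(\tilde z)-F(z)\in T(\tilde z).
\]
Hence $\|\tilde z-\oz\|\le3L\kappa_R(p)\|z-\tilde z\|$, and so $\|z-\oz\|\le\Gamma\|z-\tilde z\|$. It remains to insert this in the standard inequality $\|z^+-\oz\|^2\le\|z-\oz\|^2-\frac34\|z-\tilde z\|^2$; see \cite[Lemma~12.1.10]{FP}. \h

Consider, for example, a two-person zero-sum sequential game with perfect recall, written in sequence form with a Gaussian perturbation of its payoff matrix $A$. The realization plans of both players have entries in $[0,1]$, and their entry for the empty sequence equals $1$. Let $d$ be the number of remaining entries. Condition on all of $A$ except the row and column of the empty sequence. That row and column contribute only linear terms to the payoff, and so they form the vector $p$ in Corollary~\ref{eg}. Here $R\le\sqrt d$, and $L$ may be taken to be the norm of the remaining submatrix. This gives $\Gamma=O(1+d\,\|A\|/(\sigma\delta))$. The polynomial smoothed bound of \cite{AS} for the extragradient method therefore extends from matrix games to sequential games in this model. The argument does not cover perturbations restricted to the payoffs at the leaves of the game tree.

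\end{document}
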